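\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\title{Universal shape of the ion induced density bubble in a one dimensional Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the density bubble around a static ion in a one dimensional Bose gas when the molecular states are empty. For a trapped Tonks-Girardeau gas we prove that it follows a universal profile of radius $\sqrt{R/k_F}$, where $R$ is the polarisation length and $k_F$ the Fermi wavenumber. The error bound is uniform in the atom number, the temperature and the short range physics. For a homogeneous gas we bracket the number of expelled atoms at every density and show that it grows as $1.079\sqrt{k_FR}$, which no energy independent pseudopotential can reproduce. Finally we leave the Tonks-Girardeau limit. Within generalised hydrodynamics we prove that a stationary bubble exists at every strength of repulsion, and that its curvature is fixed by the energy of a black soliton.
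\end{abstract}
\maketitle

\textit{Introduction} - A charge placed in liquid helium rearranges the fluid around it, and the resulting snowballs and bubbles have long served as probes of the superfluid \cite{Atkins}. Hybrid traps now allow the same experiment in an ultracold gas, whose density, dimension and interaction strength can all be chosen \cite{Tomza}. As an ion attracts the atoms, one might expect it always to collect a cloud. The outcome depends, however, on whether the atoms can enter its molecular states.

In three dimensions capture into these states is predicted to give mesoscopic molecular ions \cite{Cote}. The case without capture was analysed in \cite{Massignan}, and both have since been developed into a theory of ionic polarons \cite{Polaron}. In one dimension Goold \textit{et al.} \cite{Goold} found that a Tonks-Girardeau (TG) gas with empty molecular states forms a bubble. They computed it numerically for twenty atoms and one pair of short range phases, and proposed to describe it by a point-like barrier. Schurer \textit{et al.} \cite{Schurer} recovered the bubble in simulations of a model potential and studied ground states at finite interaction, later also with a mobile ion \cite{Schurer17}. To our knowledge no law for the shape or size of the bubble has been derived. This leaves open how it depends on the short range phases, and what becomes of it when the atoms are not impenetrable.

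In this letter we answer these questions. For the TG gas we prove a universal profile, eq.~\eqref{main}, and explicit bounds valid at every density, eqs.~\eqref{core} and \eqref{number}. We then construct the bubble for arbitrary repulsion, eqs.~\eqref{mono} and \eqref{soliton}. The TG results are rigorous statements about the microscopic model. Those at finite repulsion are proved for the equations of generalised hydrodynamics (GHD), whose validity we assume.

\textit{Atom-ion interactions in one dimension} - We set $\hbar=2m=1$, with $m$ the atomic mass, and fix the ion at the origin. An atom in a trap $U$ then has the Hamiltonian
\be\label{h}
h=-\partial_x^2+U(x)-w(x),\qquad w(x)=R^2/x^4 .
\ee
A harmonic trap of oscillator length $l$ has $U=x^2/l^4$. In quantum defect theory the short range forces are replaced by the condition \cite{Vogt,Idziaszek}
\be\label{bc}
\psi^{e,o}(x)\propto x\sin(R/x+\phi_{e,o}),\qquad x\to0^+,
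\ee
on the even and odd waves. The phases are defined modulo $\pi$ and give the scattering lengths $a_{e,o}=-R\cot\phi_{e,o}$. The states of negative energy are the molecular states.

\textit{The impenetrable gas} - The $N$ bosons are described by $\sum_jh_j+2c\sum_{i<j}\delta(x_i-x_j)$. For $c\to\infty$ every Slater determinant of eigenfunctions $\psi_n$ of $h$ maps to a bosonic eigenstate with the same density \cite{Girardeau}. Molecular states that are empty therefore stay empty. As in \cite{Goold} we fill the lowest $N$ of the remaining levels. Calling the highest occupied energy $k_F^2$, we have
\be\label{rho}
\rho(x)=\sum_{0\le E_n\le k_F^2}|\psi_n(x)|^2,\qquad \rho_0\equiv k_F/\pi .
\ee

It is easy to guess the result. Classically the momenta at $x$ fill the range $w\le p^2\le k_F^2+w$, which gives
\be\label{rhou}
\rho_u(x)=\frac1\pi\left(\sqrt{k_F^2+\frac{R^2}{x^4}}-\frac{R}{x^2}\right).
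\ee
In this picture the bubble arises because the atoms speed up near the ion, and no repulsive core is needed. Such a depletion of untrapped particles is familiar from collisionless plasmas \cite{BGK}. Here the guess needs justification, since the sea extends down to threshold, where quantum reflection is total and the WKB wavefunctions fail.

\textit{Universal bubble in a Tonks-Girardeau gas} - Our first result is that
\be\label{main}
|\rho(x)-\rho_u(x)|\le C/|x|
\ee
with an absolute constant $C$. The only hypothesis is that $h$ is self-adjoint and has the form \eqref{h}, with $|U|\le3/x^2$, on the interval between $x/2$ and $3x/2$. For a harmonic trap this covers all $0<|x|\le l$. Outside that interval $h$ is arbitrary, so \eqref{main} holds for every $N$, for all phases including resonant ones, and for any true short range potential of radius below $|x|/2$. Eq.~\eqref{main} is a pointwise Weyl law in the spirit of \cite{Hormander}, made uniform for a singular potential. Its order cannot be improved, since for $R=0$ a hard wall gives $\rho_u-\rho=\sin(2k_Fx)/2\pi x$.

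To prove it we take $x>0$ as the unit of length, so that the point of interest is $y=1$ in the interval $I=[\frac12,\frac32]$. Below $C$ denotes various absolute constants. Let $G(z)$ be the diagonal element of $(h-z)^{-1}$ at $y=1$. Its spectral measure is $\sigma=\sum_n|\psi_n(1)|^2\delta_{E_n}$. For $z=E+i\eta$ with $E\ge0$ and $\eta>0$ we define
\be
p(y)=\sqrt{z+w(y)},\qquad W=p^{1/2}(p^{-1/2})'',
\ee
and $P=|p(1)|$, $\kappa=\eta/P$. Since $w\le|p|^2$, we have on $I$ that $P/4\le|p|\le4P$, $\mathrm{Im}\,p\ge\kappa/8$ and $|p'/p|+|W|\le C$. We assume for now $\kappa\ge1$, and note that $P^2\ge\eta$ implies $P\ge\kappa$.

Consider the WKB Green function
\be
f_0(y)=\frac{i}{2\sqrt{p(1)p(y)}}\exp\Big(i\,\mathrm{sgn}(y-1)\int_1^yp\Big).
\ee
We put $f=\chi f_0$, where $\chi$ is a fixed smooth function supported in $I$ and equal to one on $[\frac34,\frac54]$. Then $(h-z)f=\delta(y-1)+r$ with $r=(U-W)f-2\chi'f_0'-\chi''f_0$, and
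\begin{align*}
|f|&\le CP^{-1}e^{-\kappa|y-1|/8},\\
|r|&\le CP^{-1}e^{-\kappa|y-1|/8}+Ce^{-\kappa/32}.
\end{align*}
Inserting $\delta(y-1)=(h-z)f-r$ on both sides of the resolvent gives the exact identity
\be
G=f(1)-\int fr+\int r\,(h-z)^{-1}r .
\ee
The last term is at most $\|r\|^2/\eta$, whatever $h$ does outside $I$. With $G_0=f(1)=i/2p(1)$ and $P\ge\kappa\ge1$ we obtain
\be\label{G}
|G-G_0|\le\frac{C}{P^2\kappa}+\frac{Ce^{-\kappa/32}}{P}\le\frac{CP}{\eta^2}.
\ee

Now let $p_E=\sqrt{E+R^2}$ and $\eta_0=4+2p_E$. We have $\max(p_E,\sqrt\eta)\le P\le p_E+\sqrt\eta$. Hence $\kappa\ge1$ for all $\eta\ge\eta_0$, and $\kappa\le4$ at $\eta=\eta_0$. It follows from \eqref{G} that
\be\label{two}
\int_{\eta_0}^\infty|G-G_0|\,d\eta\le C,\qquad
\eta_0|G(E+i\eta_0)|\le C,
\ee
and the second bound also holds for $G_0$.

The function $G_0$ has the spectral measure $d\sigma_0=dt/2\pi\sqrt{t+R^2}$, and $\sigma_0([0,k_F^2])=\rho_u$. We apply Stieltjes inversion to $D=G-G_0$ on a rectangle above $[0,k_F^2]$. The top side drops out by \eqref{G}, leaving
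\be\label{inv}
\rho-\rho_u=\frac1\pi\int_0^\infty\mathrm{Re}\,[D(i\eta)-D(k_F^2+i\eta)]\,d\eta ,
\ee
with levels at the endpoints counted half. The parts with $\eta\ge\eta_0$ are bounded by \eqref{two}. For the rest we use Pleijel's inequality \cite{Pleijel},
\begin{multline}
\Big|\int_0^{\eta_0}\mathrm{Re}\,G(E+i\eta)\,d\eta-\eta_0\mathrm{Re}\,G(E+i\eta_0)\Big|\\
\le\frac\pi2\,\eta_0\,\mathrm{Im}\,G(E+i\eta_0),
\end{multline}
and its counterpart for $G_0$. It follows by integrating $|\arctan(1/s)-s/(1+s^2)|\le\pi/[2(1+s^2)]$, with $s=(t-E)/\eta_0$, against $d\sigma(t)$. These parts are therefore bounded as well. Finally, the levels within $\eta_0$ of $E$ have total weight at most $2\eta_0\mathrm{Im}\,G(E+i\eta_0)\le C$. This takes care of the endpoints and proves \eqref{main}. It also shows that it is immaterial whether levels close to threshold are counted as molecular.

In terms of $\xi=|x|/\ell$ with $\ell=\sqrt{R/k_F}$, the result reads
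\be\label{scaled}
\frac{\rho}{\rho_0}=\sqrt{1+\xi^{-4}}-\xi^{-2}+O\Big(\frac1{\xi\sqrt{k_FR}}\Big).
\ee
As $k_FR$ grows, all bubbles collapse onto one curve, whose full width at half depth is $4\ell/\sqrt3$. The width is thus set by the geometric mean of the polarisation length and the interparticle distance.

Finite temperature requires no further work. Any nonincreasing occupation $0\le n(E)\le1$ of the levels $E\ge0$ is a mixture of filled seas of total weight at most one, so that
\be
\Big|\rho(x)-\frac1{2\pi}\int_0^\infty\frac{n(E)\,dE}{\sqrt{E+R^2/x^4}}\Big|\le\frac{C}{|x|}.
\ee
This includes the Fermi-Dirac occupation, which describes the TG gas at any temperature when the molecular states are empty.

\textit{Size of the bubble at any density} - Eq.~\eqref{scaled} is informative for large $k_FR$, whereas the systems of \cite{Goold} have $k_FR$ of order one. We therefore derive bounds with explicit constants for the homogeneous gas, $U=0$, with the condition \eqref{bc}. Here
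\be\label{uniform}
\rho(x)=\frac1\pi\sum_{e,o}\int_0^{k_F}\psi_k(|x|)^2\,dk,
\ee
where $\psi_k\to\sin(kx+\delta(k))$ for $x\to\infty$. From now on $p^2=k^2+w$.

First we show that for all phases, all densities and all $x$
\be\label{core}
\rho(x)\le2\rho_0\,(1+2k_FR)\,x^2/R^2 .
\ee
Because $p$ decreases with $x>0$, the quantity $F=\psi^2+\psi'^2/p^2$ is nondecreasing, so $F\le F(\infty)=1$. For $x\ge x_0=\sqrt{R/k}$ this gives $\psi^2\le kx^2/R$. For $x\le x_0$ we use $t=R/x$ and $\varphi=\psi/x$, which obeys $\varphi_{tt}+Q\varphi=0$ with $Q=1+k^2R^2/t^4$. As $Q$ decreases with $t$, so does $Q\varphi^2+\varphi_t^2$. Hence $R^2\varphi^2$ is bounded by the value at $x_0$ of
\[
R^2(Q\varphi^2+\varphi_t^2)=p^2x^2\psi^2+(\psi-x\psi')^2\le(1+2p^2x^2)F ,
\]
where $p^2x_0^2=2kR$. In both regions $\psi_k^2\le(1+4kR)x^2/R^2$, and integration over $k$ gives \eqref{core}. No choice of phases can close the bubble.

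Next we count the expelled atoms, $N_b=\lim_{X\to\infty}\int_{-X}^X(\rho_0-\rho)\,dx$. We choose $0<\phi_{e,o}<\pi$, which excludes only an exact threshold resonance. For every $k_FR>0$ we claim that
\be\label{number}
N_b=\frac{2A}{\pi}\sqrt{k_FR}+\frac{\phi_e+\phi_o}{\pi}-\frac32+\frac{2B}{\pi}\frac{\vartheta}{\sqrt{k_FR}}
\ee
with $0<\vartheta<1$ and
\[
A=\frac{2\Gamma(\frac34)^2}{\sqrt\pi}\approx1.6944,\qquad
B=\frac{5\Gamma(\frac14)^2}{48\sqrt\pi}\approx0.7725 .
\]

We start from the Wronskian identity $2k\int_0^X\psi^2=(\psi'\dot\psi-\psi\dot\psi')|_{X}$, where the dot denotes $\partial_k$. The origin does not contribute, because \eqref{bc} is independent of $k$. As $x^2w$ is integrable at infinity, the Jost solution $e^{ikx}M(x,k)$ is continuously differentiable in $k$ down to $k=0$ \cite{Deift}. Off resonance the same then holds for $\delta$, and $\delta(0)\in\pi\mathbb Z$. The Volterra equation for $M$ shows that $M-1$, $xM'$, $\dot M/x$ and $\dot M'$ are $O(x^{-2})$, uniformly in $k$. Therefore
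\[
\int_0^X\!\psi^2=\frac{X+\dot\delta}{2}-\frac{\sin(2kX+2\delta)}{4k}+O\Big(\frac1X+\frac1{kX^2}\Big).
\]
The range $k<X^{-2}$ contributes $O(1/X)$ to the $k$ integral, since $\psi^2\le1$. On the remaining range the error integrates to zero as $X\to\infty$, and the oscillating term gives $-\pi/8$. This yields the one dimensional form of the Friedel sum rule \cite{Friedel},
\be\label{friedel}
N_b=\frac12-\frac1\pi\sum_{e,o}[\delta(k_F)-\delta(0)].
\ee

To find $\delta$ we write $p^{1/2}\psi=\mathcal A\sin\theta$ and $(p^{1/2}\psi)'=p\mathcal A\cos\theta$. The Schr\"odinger equation gives exactly
\be
\theta'=p+\frac Wp\sin^2\theta,\qquad W=-\frac{5k^2R^2}{x^6p^4}.
\ee
That $W$ has a single sign for this potential is known from the theory of quantum reflection \cite{Dufour}. We fix the branch by $\theta+R/x\to-\phi$ at the origin, and have $\theta-kx\to\delta$ at infinity. Two beta integrals give
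\[
\int_0^\infty\!\Big(k+\frac R{x^2}-p\Big)dx=A\sqrt{kR},\quad
\int_0^\infty\!\frac{|W|}{p}\,dx=\frac{B}{\sqrt{kR}},
\]
and so
\be\label{delta}
\delta(k)=-\phi-A\sqrt{kR}-\vartheta_\phi B/\sqrt{kR},\quad 0<\vartheta_\phi<1 .
\ee
On this branch the zero energy solution $x\sin(R/x+\phi)$ has its outermost node at $\theta=-\pi$, and it grows linearly at infinity. Levinson's node count therefore gives $\delta(0)=-\pi$. Inserting this and \eqref{delta} into \eqref{friedel} proves \eqref{number}.

The leading term of \eqref{number} is $1.079\sqrt{k_FR}$, and the phases enter only at the level of single atoms. In particular there is a net deficit for all phases once $k_FR\ge1.94$. The parameters of \cite{Goold} are $N=20$, $l\approx1.3\,\mu$m, $\phi_e=\pi/4$ and $\phi_o=3\pi/4$, with $R\approx0.29\,\mu$m for Ba$^+$-Rb and $0.33\,\mu$m for Yb$^+$-Rb. A homogeneous gas at the central density, $k_F\approx\sqrt{2N}/l$, has $k_FR\approx1.41$ and $1.61$. Eq.~\eqref{number} then gives $0.78<N_b<1.20$ and $0.86<N_b<1.26$.

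We can now test the pseudopotential. The energy dependence of the scattering lengths is known to limit its use \cite{Schurer,Negretti}, and \eqref{number} makes this quantitative for the gas. Any point interaction with constant $a_{e,o}$ has $\tan\delta=-ka$, so by \eqref{friedel} it expels fewer than $3/2$ atoms. The ion exceeds this for all phases when $k_FR\ge7.8$.

The repulsive $\delta$ barrier used in \cite{Goold} is more restricted still. If $\mathcal T=\sin^2(\delta_e-\delta_o)$ is its transmission at $k_F$, then $N_b=\frac12-\frac1\pi\arcsin\sqrt{\mathcal T}$. It expels at most half an atom, and does so only when it is opaque. For the phases above, on the other hand, \eqref{delta} gives $\mathcal T\ge\cos^2(B/\sqrt{k_FR})>0.63$ for both ions. The ion digs a larger hole than an opaque barrier while transmitting most atoms at the Fermi energy. A similar looking density profile is therefore no guarantee that the barrier describes transport or coherence across the ion.

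\textit{Ion in a Lieb-Liniger gas} - We now let $0<c<\infty$ \cite{Lieb} and take a bulk in its ground state, with density $\rho_0$ and chemical potential $\mu$. When $R$ is large compared with the interparticle distance and the healing length, the potential varies slowly and we can use GHD \cite{GHD}. With $K(\lambda)=c/[\pi(c^2+\lambda^2)]$ and the dressing $g^{\rm dr}=g+K*(ng^{\rm dr})$, the occupation $n(x,\lambda)$ of rapidities in a stationary state obeys \cite{Doyon}
\be\label{ghd}
\frac vu\,\partial_xn+w'\partial_\lambda n=0,\qquad \rho=\int\frac{d\lambda}{2\pi}\,nu,
\ee
where $u=1^{\rm dr}$ and $v=(2\lambda)^{\rm dr}$.

The dressed energy of the bulk solves $\varepsilon_0=\lambda^2-\mu+K*\min(\varepsilon_0,0)$ and increases with $|\lambda|$ \cite{Korepin}. We write $E_s=-\varepsilon_0(0)$ for the energy of a hole at the centre of the sea. This is the top of Lieb's second branch. It equals $k_F^2$ in the TG limit and becomes the energy of a black soliton at weak coupling \cite{Ishikawa}.

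H\"ubner \cite{Hubner} showed that stationary GHD flows past a broad impurity are generated by a self-consistent effective Hamiltonian. Following this idea, we look for one whose bound trajectories are empty. We set
\be\label{eps}
\varepsilon=\lambda^2-\mu-w+K*\Phi(\varepsilon),
\ee
with $\Phi(\varepsilon)=\max(-E_s,\min(\varepsilon,0))$, and take $n=1$ for $-E_s<\varepsilon<0$ and $n=0$ otherwise.

Eq.~\eqref{eps} has exactly one solution for each $w\ge0$. Indeed $\zeta=\varepsilon-\lambda^2+\mu+w$ must take values in $[-E_s,0]$, so $\Phi(\varepsilon)$ vanishes for $|\lambda|>\Lambda=\sqrt{\mu+w+E_s}$. The equation for $\zeta$ is then a contraction in the supremum norm, with constant $\frac2\pi\arctan(\Lambda/c)<1$. As $K$ is symmetric and decreasing in $|\lambda|$, the iteration preserves the property that $\zeta$ is even and nondecreasing in $|\lambda|$. At $w=0$ the solution is $\varepsilon_0$.

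Since $\varepsilon$ meets the two kinks of $\Phi$ only at isolated points, the implicit function theorem applies, and differentiation gives
\be
\partial_\lambda\varepsilon=v,\qquad\partial_w\varepsilon=-u ,
\ee
with $u\ge1$, and $v\ge2\lambda$ for $\lambda>0$. Any function of $\varepsilon$, and $n$ in particular, therefore solves \eqref{ghd}. The trajectories are the level curves of $\varepsilon$, and those with $\varepsilon<-E_s$ never reach the bulk. They are the analogue of the molecular states. For $w>0$ we have $\varepsilon(0)<-E_s$, so the occupied set is a split sea \cite{Zero}, $\lambda_1<|\lambda|<\lambda_2$. For $c\to\infty$ one finds $\lambda_1^2=w$ and $\lambda_2^2=k_F^2+w$, in agreement with the rigorous result \eqref{main}.

We now prove that for every $c>0$ this state is a bubble,
\be\label{mono}
d\rho/d|x|>0\quad\text{for all }x\ne0,
\ee
and that near the ion
\be\label{soliton}
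\rho(x)=\frac{E_s}{2\pi R}\,x^2\left[1+O\Big(\frac{(\mu+E_s)x^4}{R^2}\Big)\right]
\ee
with an error constant independent of $c$.

Let $K_\pm$ be the operators on $[\lambda_1,\lambda_2]$ with kernels $K(\lambda\pm\lambda')$. By parity
\be\label{uv}
u=1+K_+u+K_-u,\qquad v=2\lambda-K_+v+K_-v .
\ee
The edges move according to $d\lambda_i/dw=u_i/v_i$, where $u_i=u(\lambda_i)$ and $v_i=v(\lambda_i)$. Since $K$ is symmetric, a variation $\delta n$ changes $\int nu$ by $\int u^2\delta n$. Thus
\be\label{drho}
\pi\frac{d\rho}{dw}=u_2^2\frac{d\lambda_2}{dw}-u_1^2\frac{d\lambda_1}{dw}=\frac{u_2^3}{v_2}-\frac{u_1^3}{v_1}.
\ee

To fix the sign, suppose that $g=s+K_-g$ with $s$ strictly decreasing, and let $\bar\lambda=\lambda_1+\lambda_2-\lambda$. On the left half of the interval, $g(\lambda)-g(\bar\lambda)$ solves an equation with source $s(\lambda)-s(\bar\lambda)>0$ and kernel $K(\lambda-\lambda')-K(\bar\lambda-\lambda')$. This kernel is nonnegative and has norm below one, so its Neumann series gives $g(\lambda_1)>g(\lambda_2)$. Now $K_+u$ and $K_+v$ are strictly decreasing, because $u$ and $v$ are positive. By \eqref{uv} the argument applies to both $u$ and $-v$, and gives $u_1>u_2$ and $v_1<v_2$. Hence \eqref{drho} is negative, which proves \eqref{mono}.

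For \eqref{soliton} we use the fact that the flux towards the ion is the same at every $x$,
\be
\int_{\lambda_1}^{\lambda_2}v\,d\lambda=\varepsilon(\lambda_2)-\varepsilon(\lambda_1)=E_s .
\ee
The operator $L=(1-K_-+K_+)^{-1}$ is symmetric and preserves positivity. With $\tilde u=L1$ and $v=L(2\lambda)$ we get $E_s=\int2\lambda\tilde u$, and so $2\lambda_1\int\tilde u\le E_s\le2\lambda_2\int\tilde u$. All integrals here run over $[\lambda_1,\lambda_2]$. Moreover $u=\tilde u+2LK_+u$, so that
\[
0\le\int u-\int\tilde u=2\int\tilde uK_+u\le2K(2\lambda_1)\int u\int\tilde u .
\]
Using $\int u=\pi\rho$ and $K(2\lambda_1)\le1/4\pi\lambda_1$ we arrive at
\be
\frac{2\lambda_1}{E_s}-\frac1{2\pi\lambda_1}\le\frac1{\pi\rho}\le\frac{2\lambda_2}{E_s}.
\ee
Since $-E_s\le\zeta\le0$, both $\lambda_1^2$ and $\lambda_2^2$ lie within $E_s$ of $w+\mu$. This proves \eqref{soliton}.

The square root law for the expelled atoms also survives. For small $w$ we have $\lambda_1^2\le\varepsilon(\lambda_1)-\varepsilon(0)=O(w)$, and \eqref{drho} then gives $\rho_0-\rho=O(\sqrt w)$. As $\rho$ depends on $x$ only through $w$,
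\be
N_b=\frac{\sqrt R}{2}\int_0^\infty[\rho_0-\rho(w)]\,w^{-5/4}\,dw ,
\ee
where the integral is finite, positive and independent of $R$.

At weak coupling there is an independent, heuristic check of \eqref{soliton}. The Gross-Pitaevskii equation $\psi''+(\mu+w)\psi=2c\psi^3$ describes an oscillator with the adiabatic invariant $\oint\psi'd\psi$. For a solution that leaves the separatrix far from the ion, this invariant is twice $\int\psi'^2dx$ across a kink, which is the soliton energy $E_s$. Near the ion $\psi\simeq bx\sin(R/x+\phi)$ and the invariant equals $\pi b^2R$. The mean density $b^2x^2/2$ then reproduces \eqref{soliton}. In this limit $E_s=\frac43\rho_0v_s$, with $v_s$ the speed of sound. In ordinary units $\rho/\rho_0\simeq4x^2/3\pi R\xi_h$, so the healing length $\xi_h=\hbar/mv_s$ takes over the role of $1/k_F$.

\textit{Conclusions} - We have proved that the bubble in a TG gas has a universal shape, independent of the short range physics up to corrections of the size of Friedel oscillations. We have also bounded its core density and its missing atom number at every bulk density. Within GHD the bubble extends to every strength of repulsion, and its curvature measures the energy of a black soliton. We have kept the ion static throughout. At finite $c$, integrability breaking beyond the hydrodynamic equations is expected to fill the molecular states eventually, and the lifetime of the bubble remains to be calculated.

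\end{document}
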